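# Uniform boundedness for the Doyle–Faber families without dynatomic curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Doyle and Faber proved strong uniform boundedness of preperiodic points for certain one-parameter families over function fields of positive characteristic. We give a short, self-contained proof. It consists of a partial fraction expansion, one auxiliary function, and the pigeonhole principle. As a complement, we extend their theorem on polynomials to arbitrary constant fields, with a bound that is sharp up to a logarithm.

## 1. Introduction

A *function field* over a field $k$ is a finite extension of $k(T)$. We write $f^i$ for the $i$-th iterate of $f$, and $\operatorname{PrePer}(f,L)$ for the set of points of $\mathbb P^1(L)$ with finite forward orbit. For a family $f\in k(t)(z)$, let $f_s$ be its member with parameter $t=s$.

Following [DF], the family satisfies the *Strong Uniform Boundedness Principle* (SUBP) over a function field $K$ if the following holds for every $D$. The number $\#\operatorname{PrePer}(f_s,L)$ is bounded uniformly over all extensions $L/K$ of degree at most $D$ and all $s\in\overline K$ such that $f_s$ is defined over $L$ and is not conjugate to an element of $\overline k(z)$.

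**Theorem (Doyle–Faber [DF]).** *Let $k\supseteq\mathbb F_q$, let $K$ be a function field over $k$, and let $d\ge2$. The SUBP over $K$ holds for the following families.*

**(A)** *$f=(z-\alpha_1)\cdots(z-\alpha_d)$, where $\alpha_1,\dots,\alpha_d\in\mathbb F_q[t]$ are distinct and*
$$\deg(\alpha_i-\alpha_j)+\sum_{\ell\ne j}\deg(\alpha_\ell-\alpha_j)>\max_\ell\deg\alpha_\ell\qquad\text{for all } i\ne j. \tag{1}$$

**(B)** *$f=(z^d-t)/z^e$, where $0\le e\le d-2$ and $\operatorname{char}k\nmid d$.*

### Previous work

Doyle and Poonen [DP] proved the SUBP for $z^d+t$ when $\operatorname{char}k\nmid d$. The proof in [DF] extends their method and has five stages:

1. Place all preperiodic points in one local field, using Weierstrass preparation, analytic inverse branches, and an argument of Kiwi [Ki] on Julia sets.
2. Construct the dynatomic curves and show that only finitely many have any given degree.
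3. Bound their gonality over a finite field from below by counting points.
4. Control their geometric components.
5. Pass to an arbitrary constant field and deduce the SUBP. For this, [DF] refers to [DP], which uses Poonen's theorem on gonality under extension of constants [Po, Theorem 2.5].

Doyle and Faber note that the resulting bound exceeds $Dq^{(Dq^r)^2}$, where $r\geq1$ depends on the family.

I know of no other proof of their theorem. Ji and Xie [JX] recently treated all non-isotrivial one-parameter families over $\mathbb C$ by equidistribution and complex bifurcation theory, and Zhang [Zh] obtained results for $z^d+c$ over number fields. Neither work covers positive characteristic.

### Results

Put $|g|=2^{\deg g}$ on $\mathbb F_q(t)$, and extend this absolute value to an algebraic closure. All extensions are conjugate, so the choice does not matter.

Let $a,b\in\mathbb F_q[t][z]$ be coprime and monic in $z$, with $d=\deg_z a\ge\deg_z b+2$. Suppose that $a$ has $d$ distinct roots, and put $f=a/b$. Let $R\ge1$ be an upper bound for the absolute values of the roots of $ab$. Our only further hypothesis is
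$$|f'(\alpha)|\,|\alpha-\beta|>R\qquad\text{for all distinct roots }\alpha,\beta\text{ of }a. \tag{H}$$

Since $|\alpha-\beta|\le R$, this forces $\lambda:=\min_\alpha|f'(\alpha)|>1$. Fix an integer $m$ with $\lambda^m>R$. Put $Q=q$ if all roots of $ab$ lie in $\mathbb F_q[t]$, and $Q=q^{d!}$ otherwise.

**Theorem 1.** *Assume* (H). *Let $k\supseteq\mathbb F_q$, let $[L:k(T)]\le n$, and let $s\in L$ be transcendental over $k$. Then*
$$\#\operatorname{PrePer}(f_s,L)\le(2d)^{m(Q+1)n}.$$

Theorem 1 contains (A), (B), and the general criterion of [DF, §4], as we check in §3.

The main contribution is its proof, which is all in §2. That proof uses no analytic function theory, no dynatomic curves, no irreducibility statement, and no comparison of gonalities over different fields. We work with the single field generated by all the $L$-rational preperiodic points. A Frobenius automorphism $\sigma$ of the constants fixes these points, and the function $u^Q-\sigma u$, for a suitable $u$, shows that $s$ has few poles in that field. The preperiodic points are then counted directly.

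The following complement is proved in §4. It is not needed for (A) or (B).

**Theorem 2.** *Let $k$ be any field, of any characteristic. Let $d\geq 2$, let $\alpha_1,\dots,\alpha_d\in k[t]$ be distinct and satisfy* (1), *and put $f=\prod(z-\alpha_i)$. There is a constant $C=C(f)$ such that*
$$\#\operatorname{PrePer}(f_s,L)\le Cn\log(2n)$$
*whenever $[L:k(T)]\le n$ and $s\in L$ is transcendental over $k$.*

### Credit for ideas

Coding points by their itineraries is classical; see [Mo]. The idea of exploiting the rationality of the places above $t=\infty$ is due to [DP], following Ogg's point count [Og]. The function $u^Q-\sigma u$ gives a form of Ogg's count that works over every constant field. It is in the spirit of Stepanov's method [Bo], and that inequality by itself may be folklore. Bounding preperiodic points in terms of the number of bad places goes back at least to [CG] and [Be].

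## 2. Proof of Theorem 1

We use three textbook facts.

- The absolute value of a complete field extends uniquely to its algebraic closure.
- In a function field $E$ over an algebraically closed field $k$, a nonconstant $u$ has exactly $\deg u:=[E:k(u)]$ zeros and as many poles, counted with multiplicity.
- The divisor of the norm of a function is the pushforward of its divisor.

Replace $k$ and $L$ by $\overline k$ and $\overline kL$; the degree bound $n$ still holds. Rename $s$ as $t$, so that $L$ is a finite extension of $k(t)$ and $f_s=f$. Embed $L$ over $k(t)$ in an algebraic closure $\Omega$ of $k((1/t))$, with its absolute value $|\cdot|$. Put $\mathcal P=\operatorname{PrePer}(f,\Omega)$.

If $x\in\Omega$ and $|x|>R$, then $|f(x)|=|x|^{\deg_z a-\deg_z b}>|x|$, so $x$ is not preperiodic. At a place where $t$ is regular, the roots of $ab$ are integral, and the same argument applies with $1$ in place of $R$. Hence
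$$\text{every finite }x\in\mathcal P\text{ satisfies }|x|\le R\text{ and is regular wherever }t\text{ is.} \tag{2}$$

### Step 1. Points with the same itinerary are close

For each root $\alpha$ of $a$, define the disc
$$D_\alpha=\{x\in\Omega:\ |f'(\alpha)(x-\alpha)|\le R\}.$$
A *cell* is one of these discs, or a singleton consisting of a pole of $f$ (including $\infty$). There are fewer than $2d$ cells.

**Lemma.** *The cells cover $\mathcal P$. On $D_\alpha$ the map $f$ has no pole, and $|f(x)-f(y)|=|f'(\alpha)|\,|x-y|$ for all $x,y\in D_\alpha$.*

*Proof.* Partial fractions give
$$\frac1{f(x)}=\sum_\beta\frac1{f'(\beta)(x-\beta)},\qquad\text{hence}\qquad\frac1{f(y)}-\frac1{f(x)}=\sum_\beta\frac{x-y}{f'(\beta)(x-\beta)(y-\beta)},$$
where $\beta$ runs over the roots of $a$.

The zeros and poles of $f$ lie in cells. For any other $x\in\mathcal P$, we have $|1/f(x)|\ge1/R$ by (2). So some term of the first sum has absolute value at least $1/R$, which says that $x$ lies in some $D_\beta$.

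Now let $x\in D_\alpha\setminus\{\alpha\}$ and $\beta\ne\alpha$. Applying (H) twice gives
$$|x-\alpha|<|\alpha-\beta|=|x-\beta|\qquad\text{and}\qquad|f'(\alpha)(x-\alpha)|\le R<|f'(\beta)(x-\beta)|.$$
So for distinct $x,y\in D_\alpha\setminus\{\alpha\}$, the term $\beta=\alpha$ strictly dominates both sums. The first sum gives $|f(x)|=|f'(\alpha)|\,|x-\alpha|$. This excludes poles and proves the formula when $y=\alpha$. Multiplying the second sum by $f(x)f(y)$ proves it in general. ∎

Thus two distinct points that share a cell are finite, and their images are finite and at least $\lambda$ times as far apart. By (2), finite points of $\mathcal P$ are at most $R$ apart. So for distinct $x,y\in\mathcal P$ and $j\ge1$:
$$\text{if }f^i(x)\text{ and }f^i(y)\text{ share a cell for each }0\le i<j,\text{ then }x,y\neq\infty\text{ and }|x-y|\le R\lambda^{-j}. \tag{3}$$

### Step 2. Frobenius fixes every preperiodic point

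Raising coefficients to the $q$-th power, with $t$ fixed, is an isometric automorphism of $k((1/t))$. Extend it to an automorphism $\phi$ of $\Omega$. By uniqueness of the absolute value, $\phi$ is an isometry. It fixes the coefficients of $a$ and $b$, so it permutes the roots of each.

Let $\sigma=\phi$ if $Q=q$, and $\sigma=\phi^{d!}$ otherwise. Then $\sigma(c)=c^Q$ for $c\in k$, and $\sigma$ fixes every root of $ab$. So $\sigma$ preserves each cell and commutes with $f$.

For $x\in\mathcal P$, the points $f^i(x)$ and $f^i(\sigma x)=\sigma f^i(x)$ therefore share a cell for every $i$. Letting $j\to\infty$ in (3) gives $\sigma x=x$.

### Step 3. The parameter has few poles

Let $P=\operatorname{PrePer}(f,L)$, and let $E\subseteq L$ be the field generated over $k(t)$ by the finite points of $P$. By Step 2, $\sigma(E)=E$. Let $S$ be the set of poles of $t$ in $E$. We claim that
$$\#S\le(Q+1)n. \tag{4}$$

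First, $E$ contains a nonconstant function $u$ of degree at most $n$, by the usual norm argument (cf. [Po, Proposition A.1]). The monic polynomial $\chi(X)=N_{L/E}(X-T)$ has the transcendental root $T$, so it is not in $k[X]$. By interpolation, $u=\chi(c)$ is nonconstant for some $c\in k$. As the norm of $c-T$, it has at most $n$ poles. Replacing $u$ by $1/(u-c')$ for a suitable $c'\in k$, we may assume that $u$ is regular on $S$.

Each $v\in S$ is induced by a $k(t)$-embedding $\iota_v\colon E\to\Omega$, since the completion $E_v$ is a finite extension of $k((1/t))$. We have $\iota_v(P)\subseteq\mathcal P$. So by Step 2 the maps $\iota_v\sigma$ and $\sigma\iota_v$ agree on $k$, on $t$ and on $P$, and hence on $E$. If $u$ takes the value $c_v\in k$ at $v$, then
$$|\iota_v(\sigma u)-c_v^Q|=|\sigma(\iota_vu-c_v)|=|\iota_vu-c_v|<1,$$
so $\sigma u$ takes the value $c_v^Q$ at $v$. Thus **$u^Q-\sigma u$ vanishes at every $v\in S$.**

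The automorphism $\sigma$ of $E$ carries $k(u)$ onto $k(\sigma u)$, so $\deg\sigma u=\deg u<\deg u^Q$. Hence $u^Q-\sigma u\ne0$. This function has at most $(Q+1)n$ poles counted with multiplicity, and so at most that many zeros. This proves (4).

### Step 4. Counting

For each $x\in P$, record a cell containing $f^i(\iota_vx)$ for every $v\in S$ and every $0\le i<m$. There are at most $(2d)^{m\#S}$ possible records.

Suppose that distinct $x,y\in P$ have the same record. By (3), they are finite and $|\iota_v(x-y)|\le R\lambda^{-m}<1$ for all $v\in S$. So $x-y$ vanishes on the nonempty set $S$. By (2), it has no pole outside $S$. A function with a zero and no pole is $0$, a contradiction.

Therefore $\#P\le(2d)^{m\#S}\le(2d)^{m(Q+1)n}$. This proves Theorem 1. ∎

## 3. The theorems of Doyle and Faber

**Hypothesis (H) implies the SUBP.** Let $L$ and $s$ be as in the definition of the SUBP. Then $s\notin\overline k$, but $s$ need not lie in $L$. The polynomials $a_s,b_s$ are coprime and monic, so they lie in $L[z]$. Since $\lambda>1$, some coefficient $g\in\mathbb F_q[t]$ of $a$ or $b$ is nonconstant. As $g(s)\in L$, we have $[L(s):L]\le\deg g$. Apply Theorem 1 to $L(s)$, with $n=D\,[K:k(T)]\deg g$.

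**Family (A).** Take $b=1$ and $R=\max_\ell|\alpha_\ell|$. Since $f'(\alpha_j)=\prod_{\ell\ne j}(\alpha_j-\alpha_\ell)$, hypothesis (H) is exactly (1).

**Family (B).** Take $R=|t|^{1/d}>1$. The roots of $z^d-t$ are distinct and at mutual distance $R$. At each root, $|f'(\alpha)|=|d\alpha^{d-1-e}|=R^{d-1-e}>1$. So (H) holds.

This completes the proof of the Doyle–Faber theorem.

**The general criterion.** The hypotheses of the criterion in [DF, §4] include our standing assumptions on $a,b,R$, with $R$ the largest absolute value of a root of $a$. They also require pairwise disjoint discs about the roots of $a$, each mapped by $f$ onto $\{|z|\le R\}$.

The disc about $\alpha$ contains no pole and no other zero of $f$. So its points satisfy $|f(x)|=|f'(\alpha)|\,|x-\alpha|$, and $|x-\alpha|<|\alpha-\beta|$ for every other root $\beta$. Choosing $x$ in this disc with $|f(x)|=R$ gives (H). Thus the criterion also follows from Theorem 1, and its hypothesis on fixed points is unnecessary.

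## 4. Complement: proof of Theorem 2

### Coefficients in a finite field

Suppose first that $\alpha_i\in\mathbb F_q[t]$. Keep the notation of §2, with $R=\max_\ell|\alpha_\ell|$; by (1), $R>1$. We sharpen Step 4 by a Vandermonde argument of the kind used by Benedetto [Be].

For $v\in S$, write $|y|_v=|\iota_vy|$, and let $e_v$ be the order of the pole of $t$ at $v$. Choose $w\in S$ with $e_w$ maximal. By (3) and the pigeonhole principle, $P$ contains distinct finite points $x_1,\dots,x_h$ with
$$h\ge(\#P-1)/d^{2m}\qquad\text{and}\qquad|x_i-x_j|_w\le R\lambda^{-2m}<R^{-1}.$$
We may assume $h\ge2$. Put $V=\prod_{i<j}(x_j-x_i)$, so that $|V|_w\le R^{-h(h-1)/2}$.

Let $r=\lceil\log_dh\rceil$. For $0\le j<h$, write $j=\sum_{l<r}c_ld^l$ in base $d$, and put $g_j(z)=\prod_{l<r}f^l(z)^{c_l}$. This polynomial is monic of degree $j$, so $V=\det(g_j(x_i))$. By (2), it follows that $|V|_v\le R^{(d-1)rh}$ for every $v\in S$.

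The function $V$ is nonzero and has no poles outside $S$, so $\prod_{v\in S}|V|_v^{e_v}\ge1$. Using $e_v\le e_w$ and (4), we obtain
$$h-1\le2(d-1)(Q+1)\,n\,\lceil\log_dh\rceil.$$
Hence $h$, and therefore $\#P$, is $O(n\log 2n)$.

### Arbitrary coefficients

We reduce the constants modulo a valuation, a technique going back to Deuring [De]. The standard facts on extending valuations are in [EP, Chapters 2–3]. As before, assume that $k$ is algebraically closed and $s=t$.

Let $A\subset k$ be the ring generated by the coefficients of the $\alpha_i$ and the inverses of the leading coefficients of the differences $\alpha_i-\alpha_j$, $i\neq j$. Fix a maximal ideal $\mathfrak m$ of $A$. Since $A$ is finitely generated, $A/\mathfrak m$ is a finite field $\mathbb F_q$. The reduced family $\tilde f$ still satisfies (1), and it does not depend on $L$.

Choose a valuation of $k$ whose ring dominates $A_{\mathfrak m}$. Extend it to $k(t)$ as the Gauss valuation, and then to $L$. Denote residues and residue fields by tildes. Then $\tilde t\in\tilde L$ is transcendental over $\tilde k$. By the case already proved, the following two claims finish the proof.

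**Claim 1.** *Reduction injects $\operatorname{PrePer}(f,L)$ into $\operatorname{PrePer}(\tilde f,\tilde L)$.*

Any two finite preperiodic points are roots of one monic polynomial $F=f^{i+j}-f^i\in A[t][z]$, with $j\ge1$. They are therefore integral, and it suffices to show that $\tilde F$ has simple roots. At a root $x$ of $\tilde F$,
$$\tilde F'(x)=(\tilde f^i)'(x)\,\Big((\tilde f^j)'\big(\tilde f^i(x)\big)-1\Big).$$
By the Lemma, $|\tilde f'|>1$ at every finite preperiodic point of $\tilde f$. By the chain rule, both factors are nonzero.

**Claim 2.** *The field $\tilde L$ has degree at most $n$ over a rational function field $\tilde k(\tilde U)$.*

Let $M$ be the residue field of $k(T)$. Then $[\tilde L:M]\le n$, so $M$ is transcendental over $\tilde k$.

The value group of $k(t)$ is that of $k$. It is divisible, so it is also the value group of the finite extension $L$. For each $c\in k$ we may therefore scale $T-c$ by an element of $k^\times$ to obtain a unit $U_c$ of the valuation ring.

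Every unit in $k(T)$ is a unit in $k$ times a product of integer powers of the $U_c$. So some $U=U_c$ has residue transcendental over $\tilde k$. The valuation on $k(T)=k(U)$ is then the Gauss valuation in $U$, and $M=\tilde k(\tilde U)$. ∎

### Consequences and sharpness

*Quadratic polynomials.* After adjoining a finite fixed point, every quadratic polynomial is conjugate to some $z(z+s)$, and the family $z(z+t)$ satisfies (1). So a quadratic polynomial over $L$ that is not conjugate to one over $\overline k$ has $O(n\log2n)$ preperiodic points in $L$. This proves the corollary on quadratic polynomials in [DF]. It includes characteristic zero, which is quoted there from [DP].

*Unicritical polynomials.* Suppose $\operatorname{char}k\nmid d$. Over $\overline k$, take $\alpha_i=\zeta^it$ with $\zeta$ a primitive $d$-th root of unity, and adjoin $s=(-c)^{1/d}$ to $L$. This recovers the theorem of [DP] for $z^d+c$ with $c\notin\overline k$, with the bound $O(n\log 2n)$.

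*Sharpness.* The polynomial $f=z^q-t^{q-1}z$ belongs to family (A) and is $\mathbb F_q$-linear. Choose $x$ with $f^j(x)=t$. Then $L=\mathbb F_q(t,x)$ has degree at most $n=q^j$ over $\mathbb F_q(t)$. Since $f^j(x)\ne0=f^{j+1}(x)$, the points $x,f(x),\dots,f^j(x)$ are linearly independent over $\mathbb F_q$. Their span consists of $qn$ preperiodic points in $L$. So the bound in Theorem 2 cannot in general be improved by more than the logarithmic factor.
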